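\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cQ{{\mathcal Q}}
\def\fa{{\mathfrak a}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Surfaces in $\P^4$ which are not $k$-normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M07, 14N05, 14J25, 14C17, 14H50.}
\keywords{Severi's theorem, $k$-normality, Codimension two, Self-intersection formula}

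\begin{abstract}
Let $X\subset\P^4$ be a smooth complex surface of degree $d$ lying on a hypersurface of degree $s$, with arbitrary singularities. We prove that $X$ is $k$-normal whenever $d\geq 2^{14}ks^2\min\{k,s\}$. In particular, for fixed $k$ and $s$, the surfaces which are not $k$-normal form finitely many families. We also deduce that any smooth surface in $\P^4$ which is not $k$-normal has sectional genus at most $65kd^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A subvariety $X\subset \P^n$ is {\it $k$-normal} if every section of $\cO_X(k)$ is the restriction of a form of degree $k$, that is, if $H^1(\cI_X(k))=0$. By a classical theorem of F. Severi \cite{Sev}, the projected Veronese surface is the only smooth surface in $\P^4$ which is not $1$-normal. F. Zak extended this to higher dimension \cite{Zak}. For $k\geq 2$, A. Alzati and G. Ottaviani proved that a smooth subvariety of codimension two is $k$-normal if its dimension is large compared with $k$ \cite{AO}. For surfaces, the natural analogue of Severi's theorem would say that, for each $k$, the smooth surfaces in $\P^4$ which are not $k$-normal have bounded degree.

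Since the work of G. Ellingsrud and C. Peskine \cite{EP}, boundedness problems for surfaces in $\P^4$ have been studied according to the least degree $s$ of a hypersurface containing the surface. The singularities of this hypersurface are a serious obstacle. L. Koelblen treated cubics \cite{Koe}. Ph. Ellia and C. Folegatti bounded the degree of regular surfaces on a quartic singular along a surface, or on a hypersurface with a plane of multiplicity $s-2$ (see \cite{Fol}). For related results in higher dimension, see \cite{EFG}.

In this paper we prove the analogue of Severi's theorem for every $k$, for surfaces on hypersurfaces of fixed degree and arbitrary singularities. In fact $s$ may grow like the square root of the degree.

\begin{theorem}[Theorem~\ref{thm:main}]\label{MT}
Let $X\subset\P^4$ be a smooth connected complex surface of degree $d$ contained in a hypersurface of degree $s$, and let $k$ be a positive integer. Assume that
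$$d\geq 2^{14}\,k\,s^2\min\{k,s\}.$$
Then $X$ and its general hyperplane section are $j$-normal for every $j\leq k$.
\end{theorem}

For fixed $s$ the bound is linear in $k$, and this order of growth cannot be improved in general (Example~\ref{ex:linear}). The theorem has the following consequences.

\begin{corollary}[Corollary~\ref{cor:finite}, Corollary~\ref{cor:genus}]
Let $k$ and $s$ be positive integers.
\begin{enumerate}
\item The smooth surfaces in $\P^4$ which lie on a hypersurface of degree $s$ and are not $k$-normal form finitely many families.
\item Every smooth surface of degree $d$ in $\P^4$ with sectional genus greater than $65kd^{3/2}$ is $k$-normal.
\end{enumerate}
\end{corollary}

We do not settle the problem without a hypothesis on $s$. Every smooth surface of degree $d$ in $\P^4$ lies on a hypersurface of degree $\lceil\sqrt{24d}\,\rceil$, while Theorem~\ref{MT} applies when $s\leq\sqrt d/(128k)$. The range between these two multiples of $\sqrt d$ is left open (Remark~\ref{rem:range} and Question~\ref{ques}).

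The proof has three steps. The self-intersection formula $c_2(N_{X/\P^4})=d^2$ forces certain moving curves on $X$ to have large genus. In Section~\ref{sec:hyp} we compare their self-intersections with the Hodge index theorem, and conclude that the hypersurface has few singularities in codimension one. In Section~\ref{sec:curves} the same comparison, made on a branched cover, extends a section of $\cO(k)$ from a hyperplane section of $X$ to a rational section with few poles on a hyperplane section of the hypersurface. This use of the Hodge index theorem to bound the degree of a cover comes from M. Nori's weak Lefschetz theorem \cite{Nori}. In Section~\ref{sec:surf} we show that a rational section with few poles on a plane curve with few singularities is a form.

\section{Preliminaries}

All varieties are complex, and smooth varieties are assumed to be connected. We write $H$ for the hyperplane class and for any of its pullbacks. The normalization of a variety $V$ is denoted by $\nu:V^\nu\to V$, and the geometric genus of an integral curve $B$ by $g(B)$.

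\subsection{Divisors on surfaces}

We use the Hodge index theorem in the following form.

\begin{proposition}[{\cite[Theorem~V.1.9]{Har}}]\label{prop:hodge}
Let $M$, $A$ and $B$ be $\Q$-divisors on a smooth projective surface, with $M^2>0$. Then $M^2A^2\leq (M\cdot A)^2$ and
$$\Bigl(A\cdot B-\frac{(M\cdot A)(M\cdot B)}{M^2}\Bigr)^2\leq
\Bigl(\frac{(M\cdot A)^2}{M^2}-A^2\Bigr)\Bigl(\frac{(M\cdot B)^2}{M^2}-B^2\Bigr).$$
\end{proposition}

A Weil divisor $A$ on a normal projective surface has a {\it Mumford pullback} $A^*$ to any resolution \cite{Mum1}. This is the $\Q$-divisor with pushforward $A$ which is orthogonal to all exceptional curves. It is additive in $A$, and it is the usual pullback when $A$ is Cartier. If $A$ is effective, then so is $A^*$. If $A$ and $B$ are effective without common components, then $A^*\cdot B^*\geq0$.

\subsection{Conductors and cones}\label{subsec:cond}

Let $V=\{f=0\}\subset\P^n$ be an integral hypersurface of degree $s$. By duality for $\nu$, we have $K_{V^\nu}\sim(s-n-1)H-\Delta_V$, where $\Delta_V$ is the effective divisor defined by the conductor ideal. The partial derivatives of $f$ belong to the conductor; in other words, they multiply $\nu_*\cO_{V^\nu}$ into $\cO_V(s-1)$. By Bertini's theorem, the preimage in $V^\nu$ of a general linear section of positive dimension is the normalization of that section.

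Let $W\subset\P^n$ be an integral subvariety of codimension two and degree $e$. The cones over $W$ with vertex a general point are hypersurfaces of degree $e$. Their equations generate $\cI_W(e)$ outside $\Sing W$ (see the proof of \cite[Theorem~1]{Mum2}).

\subsection{Curves on singular surfaces}

\begin{lemma}\label{lem:adj}
Let $Y$ be a smooth projective variety of dimension $n$, and let $D_1,\ldots,D_{n-2}$ be effective divisors whose intersection scheme $T'$ has pure dimension two. Let $B\subset T'$ be an integral curve such that $T'$ is smooth at a general point of $B$, and let $T$ be the irreducible component of $T'$ containing $B$. On the minimal resolution $\tilde T$ of $T^\nu$, the strict transform $\tilde B$ satisfies
$$\tilde B^2\geq 2g(B)-2-(K_Y+D_1+\cdots+D_{n-2})\cdot B.$$
\end{lemma}

\begin{proof}
Let $\rho:\tilde T\to T'$ be the natural map. The dualizing sheaf $\omega_{T'}$ is the restriction of $\cO_Y(K_Y+\sum D_i)$. Its identification with $\omega_{\tilde T}$ over the smooth locus of $T'$ gives $\omega_{\tilde T}=\rho^*\omega_{T'}(-\Delta)$, for a divisor $\Delta$ supported over $\Sing T'$.

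We claim that $\Delta$ is effective. Let $U\subset T'$ be an affine open set on which $\omega_{T'}$ has a generator $\omega$. The trace map for the finite morphism $T^\nu\to T'$ shows that every section of $\omega_{T^\nu}$ over the preimage of $U$ has the form $a\omega$ with $a\in\cO(U)$. These sections generate $\omega_{T^\nu}$ there. Hence the pushforward of $\Delta$ to $T^\nu$ is effective. Since the resolution is minimal, $-\Delta$ is nef over $T^\nu$. The claim follows from the negativity lemma \cite[Lemma~3.39]{KM}.

The curve $\tilde B$ is not a component of $\Delta$, so $K_{\tilde T}\cdot\tilde B\leq(K_Y+\sum D_i)\cdot B$. We conclude by adjunction, using $p_a(\tilde B)\geq g(B)$.
\end{proof}

\section{Hypersurfaces containing a smooth surface}\label{sec:hyp}

\begin{notation}\label{not}
Let $X\subset\P^4$ be a smooth surface of degree $d$. Let $V=\{f=0\}$ be a hypersurface of least degree $s$ containing $X$, and assume that $s\geq2$. By minimality, $V$ is integral and is smooth at a general point of $X$. We denote by $\cJ\subset\cO_{\P^4}$ the ideal sheaf generated by the partial derivatives of $f$. The normal bundle $N$ of $X$ is globally generated, so
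$$D:=c_1(N)=K_X+5H$$
is nef.

Let $C\subset S\subset\P^3$ be a general hyperplane section of $X\subset V$. Then $C$ is a smooth curve, and $S$ is an integral surface which is smooth at a general point of $C$. Let $\Gamma$ be a general plane section of $S$. We put
$$\delta:=2p_a(\Gamma)-2g(\Gamma)=H^2\cdot\Delta_V.$$
\end{notation}

\subsection{The self-intersection formula}

The next proposition is a variant of the basic inequality of \cite{EP}, in which we keep track of the curves along which $V$ is singular.

\begin{proposition}\label{prop:self}
Let $\Sigma$ be the divisorial part of the subscheme of $X$ defined by $\cJ$. For any divisor $\Psi$ with $0\leq\Psi\leq\Sigma$ and any $t\geq s$, we have
$$D\cdot(tH-\Psi)\geq\frac{td^2}{s}.$$
\end{proposition}

\begin{proof}
Put $Q=sH-\Sigma$. The image of $df:N\to\cO_X(s)$ is $\cI_Z(Q)$ for a finite subscheme $Z\subset X$, and the kernel is the line bundle $\cO_X(D-Q)$. Since $\cI_Z(Q)$ is globally generated, $Z$ lies on two members of $|Q|$ without common components. Thus $\length Z\leq Q^2$. The self-intersection formula \cite[Corollary~6.3]{Ful} gives
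$$d^2=c_2(N)=(D-Q)\cdot Q+\length Z\leq D\cdot Q.$$
Finally, $tH-\Psi=\frac ts Q+(\frac ts\Sigma-\Psi)$, the last term is effective, and $D$ is nef.
\end{proof}

Taking $\Psi=0$ and using $2g(C)-2=D\cdot H-4d$, we obtain
\begin{equation}\label{eq:genus}
2g(C)-2-(s-4)d\geq\frac{d^2}{s}-sd.
\end{equation}

\subsection{Singularities in codimension one}

For an ideal sheaf $\fa$ on $\P^4$ containing $\cJ$, we put
$$\varphi(\fa):=\sum_E\ord_E(\fa)\,(H^2\cdot E),$$
where $E$ runs over the prime divisors of $V^\nu$.

\begin{proposition}\label{prop:base}
Let $\fa\supset\cJ$ be an ideal sheaf, and let $u$ and $t$ be positive integers with $t\geq\max\{2u,s\}$. Assume that $\fa(t-1)$ is globally generated, and that $\fa(u)$ is generated by global sections outside a closed set of dimension at most one. If $d\geq s^2$, then
$$\varphi(\fa)\leq\frac{s^2t(s+t)}{d}+\frac{3us^2}{\sqrt d}.$$
\end{proposition}

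\begin{proof}
Write $\varphi=\varphi(\fa)$. Let $\Psi$ be the divisorial part of the subscheme of $X$ defined by $\fa$, so that $0\leq\Psi\leq\Sigma$. We set
$$\psi=H\cdot\Psi,\quad x=\frac{\psi}{td},\quad y=\frac{\varphi}{st},\quad
\eta=\frac{s(s+t)}{d},\quad \varepsilon=\frac{us}{t\sqrt d}.$$

{\it Step 1.} We show that $x<1$ and
\begin{equation}\label{eq:upper}
(1-y)(1-\eta)\leq(1-x)^2.
\end{equation}
The zero set $Z(\fa)$ is contained in $\Sing V$. Since $\fa(t-1)$ is globally generated, the sections of $\fa(t)$ embed $\P^4\setminus Z(\fa)$. Let $h$ be a general such section. By Bertini's theorem, it cuts out an integral surface on $V\setminus Z(\fa)$ and a smooth curve on $X\setminus Z(\fa)$. Let $T\supset B$ be their closures. Then
$$\deg T=st-\varphi,\qquad B\sim tH-\Psi,\qquad \deg B=td-\psi>0.$$
At a general point of $B$, the hypersurface $V$ is smooth and $h|_X$ has nonzero differential. Hence the scheme $V\cap\{h=0\}$ is smooth there.

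Let $X'\to X$ be a sequence of point blow-ups on which $\fa$ becomes invertible. The strict transform $B'$ of $B$ is a smooth member of a base point free system. Since $K_{X'/X}$ is effective, we have
$$2g(B)-2=K_{X'}\cdot B'+B'^2\geq K_X\cdot B.$$
Lemma~\ref{lem:adj} and Proposition~\ref{prop:self} now give
$$\tilde B^2\geq D\cdot B-(s+t)\deg B\geq\frac{td^2}{s}-(s+t)td=\frac{td^2}{s}(1-\eta).$$
By Proposition~\ref{prop:hodge}, $\deg T\cdot\tilde B^2\leq(\deg B)^2$. This yields \eqref{eq:upper}.

{\it Step 2.} We show that $y\leq1/2$ and
\begin{equation}\label{eq:lower}
x\geq y-\varepsilon.
\end{equation}
Take the hyperplane defining $S$ to be general with respect to $\fa$. Let $\tilde S$ be the minimal resolution of $S^\nu$, and let $\tilde C\cong C$ be the strict transform of $C$. On $\tilde S$ we have $H^2=s$ and $H\cdot\tilde C=d$. By Lemma~\ref{lem:adj} and \eqref{eq:genus},
$$\frac{d^2}{s}-\tilde C^2\leq sd.$$

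Let $\Phi$ be the divisorial part of the subscheme of $S^\nu$ defined by $\fa$. It has degree $\varphi$. The sections of $\fa(u)$ give a subsystem of $|uH-\Phi|$ without fixed components. Hence $A:=uH-\Phi^*$ satisfies $A^2\geq0$ and $0\leq H\cdot A\leq us$. In particular $\varphi\leq us$, so $y\leq1/2$. Moreover $(H\cdot A)^2/s-A^2\leq u^2s$. Applying Proposition~\ref{prop:hodge} to $H$, $A$ and $\tilde C$, we get
$$\Bigl|\Phi^*\cdot\tilde C-\frac{\varphi d}{s}\Bigr|\leq us\sqrt d.$$

If a section of $\fa(t)$ does not vanish identically on $C$, then its divisor on $\tilde S$ is the sum of $\Phi^*$ and an effective $\Q$-divisor not containing $\tilde C$. Thus, at each point of $C$, the order of $\fa\cdot\cO_C$ is at least the local intersection number of $\Phi^*$ and $\tilde C$. Summing over all points gives $\psi\geq\Phi^*\cdot\tilde C$. This yields \eqref{eq:lower}.

{\it Step 3.} By \eqref{eq:upper} and \eqref{eq:lower}, we have $(1-y)(1-\eta)\leq(1-y+\varepsilon)^2$. We divide by $1-y\geq1/2$, and note that $\varepsilon\leq1/2$. It follows that
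$$y\leq\eta+2\varepsilon+2\varepsilon^2\leq\eta+3\varepsilon.$$
Multiplying by $st$ gives the assertion.
\end{proof}

\begin{corollary}\label{cor:sing}
Under Notation~\ref{not}, the following hold.
\begin{enumerate}
\item If $d\geq36s^2$, then $\delta\leq4s^3/\sqrt d$.
\item If $d\geq25s^4$, then $V$ is normal.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Since $\cJ$ is contained in the conductor, $\delta\leq\varphi(\cJ)$. Proposition~\ref{prop:base} with $\fa=\cJ$, $u=s$ and $t=2s$ gives
$$\varphi(\cJ)\leq\frac{6s^4}{d}+\frac{3s^3}{\sqrt d}\leq\frac{4s^3}{\sqrt d}.$$

(2) Suppose that $V$ is not normal. Then $\Sing V$ contains an integral surface $W$, say of degree $e$. The integral plane curve $\Gamma$ has at least $e$ singular points, so $e\leq s^2/2$. Put $u=e$ and $t=2e+s$, and let $\fa$ be generated by the forms of degree $t-1$ vanishing on $W$. Then $\fa$ contains $\cJ$ and the equations of the cones over $W$. By Section~\ref{subsec:cond}, the hypotheses of Proposition~\ref{prop:base} hold. Also $\varphi(\fa)\geq e$, because some prime divisor of $V^\nu$ maps onto $W$.

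The function $t(s+t)/e=4e+6s+2s^2/e$ is convex in $e$. Its value at both ends of the interval $[1,s^2/2]$ is $2s^2+6s+4\leq6s^2$. Therefore
$$1\leq\frac{\varphi(\fa)}{e}\leq\frac{6s^4}{d}+\frac{3s^2}{\sqrt d}\leq\frac{21}{25},$$
a contradiction.
\end{proof}

\section{Space curves}\label{sec:curves}

We keep Notation~\ref{not}. The only information from $X$ needed in this section is the inequality \eqref{eq:genus}. We prove the following.

\begin{proposition}\label{prop:extend}
Let $k\geq1$, and assume that $d\geq100ks^2$. Then every $\sigma\in H^0(\cO_C(k))$ is the restriction of a rational section $\tau$ of $\cO_S(k)$ which is regular at a general point of $C$, and whose polar divisor on $S^\nu$ has degree at most $8ks^3/d$.
\end{proposition}

Let $A$ be the homogeneous coordinate ring of $S$, and grade $A[w]$ by $\deg w=k$. A {\it relation} is a nonzero homogeneous $R\in A[w]$ such that $R(\sigma)=0$ on $C$. We call it {\it simple} if $(\partial R/\partial w)(\sigma)$ does not vanish identically on $C$.

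Let $Y\to\P^3$ be the $\P^1$-bundle obtained by adding a divisor $Y_\infty$ at infinity to the total space of $\cO_{\P^3}(k)$. We regard $w$ as the fibre coordinate. The class $M=kH+Y_\infty$ is base point free. The graph $C^+\subset Y$ of $\sigma$ is disjoint from $Y_\infty$, so $M\cdot C^+=kd$.

Let $R$ be a simple relation. Let $D_1\subset Y$ be the preimage of $S$, and let $D_2$ be the closure of the divisor defined by a polynomial lifting $R$. Since $D_1$ is integral and $R\neq0$, the scheme $D_1\cap D_2$ has pure dimension two. At a general point of $C^+$ it is \'etale over $S$, hence smooth. Let $T$ be its component containing $C^+$, and put
$$r=\deg(T\to S)\geq1,\qquad p=H\cdot Y_\infty\cdot T\geq0.$$

\begin{lemma}\label{lem:cover}
If the simple relation $R$ has degree at most $k+b$, then
$$\Bigl(rs+\frac pk\Bigr)\Bigl(\frac ds-s-b\Bigr)\leq d.$$
\end{lemma}

\begin{proof}
On $Y\setminus Y_\infty$ we have $K_Y\sim-(4+k)H$, $D_1\sim sH$ and $D_2\sim(\deg R)H$. Hence
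$$(K_Y+D_1+D_2)\cdot C^+\leq(s-4+b)d.$$
By Lemma~\ref{lem:adj} and \eqref{eq:genus}, the strict transform of $C^+$ on $\tilde T$ has self-intersection at least $d(d/s-s-b)$. On $\tilde T$, the class $M$ is nef and $M-kH$ is effective. Thus
$$M^2\geq kM\cdot H=k(krs+p)>0.$$
Since $M\cdot C^+=kd$, the assertion follows from Proposition~\ref{prop:hodge}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Put $m=\lfloor d/(3s)\rfloor$. Since $s\geq2$, our assumption gives $m\geq26ks\geq4(11k+s)$. The ring $A$ is free over a polynomial ring in three variables, with generators of degrees $0,\ldots,s-1$. Hence $\dim A_j\geq s(j-s)^2/2$ for $j\geq s$. Therefore
$$\sum_{i=0}^{11}\dim A_{m-ik}\geq6s\Bigl(\frac{3m}{4}\Bigr)^2>3sm(m+1)\geq md+1\geq h^0(\cO_C(m)).$$
So there is a relation of degree $m$. Let $R$ be a relation of least degree. It involves $w$, since otherwise B\'ezout's theorem would give $d\leq sm$. Then $\partial R/\partial w$ is nonzero and of smaller degree, so $R$ is simple.

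Apply Lemma~\ref{lem:cover} with $b=d/(3s)$. As $d/s-s-b>d/(2s)$, we obtain $rs+p/k<2s$. This means that
$$r=1\quad\text{and}\quad p<ks.$$
Thus $T\to S$ is birational, and it is a local isomorphism at a general point of $C^+$. So $T$ is the closure of the graph of a rational section $\tau$ of $\cO_S(k)$, which is regular at a general point of $C$ and restricts to $\sigma$. The degree of its polar divisor on $S^\nu$ is $p$.

We now use $\tau$ to find a better relation. For each component of the polar divisor, choose a cone over its image in $\P^3$ which does not contain $C$. Multiplying their equations, with multiplicities, we get a form $G_1$ of degree at most $p$ such that $G_1\tau$ is regular on $S^\nu$. Let $G_2$ be a partial derivative of the equation of $S$ which does not vanish identically on $C$. Since $G_2$ lies in the conductor, $G_1G_2\tau$ is regular on $S$. Hence it is an element $F$ of $A$.

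Then $G_1G_2w-F$ is a simple relation of degree at most $k+p+s$, and it determines the same surface $T$. Lemma~\ref{lem:cover} gives $(s+p/k)(d/s-2s-p)\leq d$. Together with $p<ks$, this yields
$$\frac{pd}{ks}\leq\Bigl(s+\frac pk\Bigr)(2s+p)\leq2s(2s+p).$$
Hence $p(d-2ks^2)\leq4ks^3$, and so $p\leq8ks^3/d$.
\end{proof}

\section{Surfaces in $\P^4$}\label{sec:surf}

\subsection{Plane curves}

The following lemma is in the spirit of the results of L. Chiantini and E. Sernesi on the linear normality of curves with few nodes \cite{CS}. We need to allow arbitrary singularities, higher twists and poles.

\begin{lemma}\label{lem:plane}
Let $\Gamma\subset\P^2$ be an integral curve of degree $s$, and put $\delta=2p_a(\Gamma)-2g(\Gamma)$. Let $\tau$ be a rational section of $\cO_\Gamma(k)$ whose polar divisor on $\Gamma^\nu$ has degree $p$. Assume that
$$1\leq k\leq\frac s4,\qquad p<\frac s8,\qquad (k+1)\delta\leq\frac{s^2}{16}.$$
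Then $\tau$ is the restriction of a form of degree $k$.
\end{lemma}

\begin{proof}
We may assume that $\tau\neq0$. For forms $G$ of a given degree, the regularity of $G\tau$ on $\Gamma$ imposes at most $p+\delta/2$ linear conditions. Let $G$ be a nonzero form of least degree $a$ satisfying them. The space of forms of degree $a-1$ has dimension $a(a+1)/2$, so
$$a(a+1)\leq2p+\delta<\frac s4\Bigl(\frac s4+1\Bigr).$$
Thus $a<s/4$. Write $G\tau=F|_\Gamma$, where $F$ is a form of degree $a+k$. By minimality, $F$ and $G$ are coprime. We have to show that $a=0$.

Suppose that $a\geq1$. Blow up points until the ideal $(F,G)$ becomes invertible. Let $n_i\geq1$ be the multiplicities of the successive transforms of this ideal at the centres, and let $m_i\geq0$ be those of the strict transforms of $\Gamma$. The residual parts of the divisors of $F$ and $G$ are disjoint on the blow-up, so $\sum n_i^2=a(a+k)$. The genus formula gives $\sum m_i(m_i-1)\leq\delta$. Moreover
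$$p=\sum_{q\in\Gamma^\nu}\bigl(\ord_qG-\min\{\ord_qF,\ord_qG\}\bigr)=as-\sum n_im_i.$$
By the Cauchy--Schwarz inequality,
\begin{align*}
\sum n_im_i&\leq\sum n_i+\sum_{m_i\geq1}n_i(m_i-1)\leq a(a+k)+\sqrt{a(a+k)\delta}\\
&\leq a\Bigl(a+k+\sqrt{(k+1)\delta}\Bigr)\leq\frac{3as}{4}.
\end{align*}
Hence $p\geq as/4\geq s/4$, a contradiction.
\end{proof}

\subsection{The $k$-normality theorem}

\begin{theorem}\label{thm:main}
Let $X\subset\P^4$ be a smooth surface of degree $d$ contained in a hypersurface of degree $s$, and let $C$ be a general hyperplane section. If $k\geq1$ and $d\geq2^{14}ks^2\min\{k,s\}$, then
$$H^1(\P^3,\cI_C(j))=0\quad\text{and}\quad H^1(\P^4,\cI_X(j))=0\qquad\text{for all }j\leq k.$$
\end{theorem}

\begin{proof}
Both groups vanish for $j\leq0$. By the exact sequence
\begin{equation}\label{eq:restrict}
H^1(\cI_X(j-1))\to H^1(\cI_X(j))\to H^1(\cI_C(j)),
\end{equation}
it is enough to treat $C$. The hypothesis is preserved when $k$ or $s$ decreases. So we may assume that $j=k$ and that $s$ is minimal. If $s=1$, then $C$ is a plane curve and there is nothing to prove. Otherwise we use Notation~\ref{not}.

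Let $\sigma\in H^0(\cO_C(k))$. Let $\tau$ be the extension given by Proposition~\ref{prop:extend}, and let $p\leq8ks^3/d$ be the degree of its polar divisor. Every section of $\cO_S(k)$ is the restriction of a form. Thus it suffices to show that $\tau$ is regular on $S$.

First assume that $4k>s$. Then $d\geq2^{12}ks^3\geq2^{10}s^4$. Hence $p=0$, and $S$ is normal by Corollary~\ref{cor:sing}~(2). So $\tau$ is regular.

Next assume that $4k\leq s$. Then $\sqrt d\geq128ks$. Hence $p<s/8$, and Corollary~\ref{cor:sing}~(1) gives
$$(k+1)\delta\leq\frac{8ks^3}{\sqrt d}\leq\frac{s^2}{16}.$$
Let $\Pi\subset\P^3$ be a plane which is general with respect to $\tau$, and let $\Gamma=S\cap\Pi$. The polar divisor of $\tau|_\Gamma$ has degree $p$. By Lemma~\ref{lem:plane}, $\tau|_\Gamma$ is the restriction of a form. In particular $p=0$, so $\tau$ is regular on $S^\nu$.

It remains to descend $\tau$ to $S$. Put $\cQ=(\nu_*\cO_{S^\nu}/\cO_S)(k)$, and let $\cK\subset\cQ$ be the subsheaf generated by the class of $\tau$. We have $\cQ|_\Pi=(\nu_*\cO_{\Gamma^\nu}/\cO_\Gamma)(k)$, so the map $\cK|_\Pi\to\cQ|_\Pi$ is zero. It is also injective, because a general plane contains no associated point of $\cQ/\cK$. Therefore $\cK$ has finite support, and $\tau$ is regular on $S$ outside finitely many points. Since $S$ is a Cohen--Macaulay surface, $\tau$ is regular everywhere.
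\end{proof}

\begin{corollary}\label{cor:finite}
Let $n\geq2$ and $k\geq1$. A smooth $n$-dimensional subvariety of $\P^{n+2}$ which lies on a hypersurface of degree $s$ and is not $k$-normal has degree less than $2^{14}ks^2\min\{k,s\}$. For fixed $n$, $k$ and $s$, such subvarieties form finitely many families.
\end{corollary}

\begin{proof}
If the degree is at least this number, then a general surface section is $j$-normal for all $j\leq k$ by Theorem~\ref{thm:main}. The analogue of \eqref{eq:restrict} carries this property from a hyperplane section to the variety, and the bound follows by induction on $n$. Smooth subvarieties of bounded degree in a fixed projective space form a bounded family.
\end{proof}

\begin{corollary}\label{cor:genus}
Let $X\subset\P^4$ be a smooth surface of degree $d$ and sectional genus $\pi$. If $X$ is not $k$-normal, then $\pi\leq65kd^{3/2}$.
\end{corollary}

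\begin{proof}
We have $d\geq3$. Put $a=\lceil\sqrt d/(128k)\rceil$. If $a=1$, then $\pi\leq d^2/2\leq64kd^{3/2}$. So assume that $a\geq2$; then $a\leq\sqrt d/64$. By Theorem~\ref{thm:main}, $X$ lies on no hypersurface of degree less than $a$.

Roth's theorem \cite{Roth} says that, if the general hyperplane section $C$ lies on a surface of degree $b$ with $b^2<d$, then $X$ lies on a hypersurface of degree $b$. Hence $C$ lies on no surface of degree less than $a$. For such a curve with $d>a(a-1)$, Halphen's bound \cite{GP} reads
$$\pi-1\leq\frac{d^2}{2a}+\frac{d(a-4)}{2}.$$
The right-hand side is at most $(64k+\frac1{128})d^{3/2}$.
\end{proof}

\begin{example}\label{ex:linear}
Let $X_0\subset\P^4$ be the projected Veronese surface. It is cut out by cubics, so a general quartic $V\supset X_0$ has finitely many singular points, all on $X_0$. In suitable analytic coordinates at each of them, $V=\{x_1x_3+x_2x_4=0\}$ and $X_0=\{x_1=x_2=0\}$.

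For $k\gg0$, the reflexive sheaf $\cO_V(X_0)(k-1)$ is globally generated. Let $X$ be the zero divisor of a general section. It is smooth on $V\setminus\Sing V$ by Bertini's theorem. Near a singular point of $V$ it has equations
$$\lambda x_2+\mu x_3=\lambda x_1-\mu x_4=0,$$
where $\lambda$ and $\mu$ do not both vanish, so it is smooth there too. Since $\cI_{X/V}\cong\cI_{X_0/V}(1-k)$, we have $H^1(\cI_X)=0$ and
$$H^1(\cI_X(k))\cong H^1(\cI_{X_0}(1))\neq0.$$
Thus $X$ is a smooth connected surface of degree $4k$ on a quartic, and it is not $k$-normal. This standard biliaison construction shows that the bound of Theorem~\ref{thm:main} must grow at least linearly in $k$ when $s\geq4$.
\end{example}

\begin{remark}\label{rem:range}
For any smooth surface $X\subset\P^4$ of degree $d$, we have $h^0(\cO_X(m))\leq m^2d+2$, since $|mH|$ embeds $X$ as a nondegenerate surface of degree $m^2d$. This is less than $\binom{m+4}{4}$ when $m^2\geq24d$. So, if $X$ is not $k$-normal, the least degree $s$ of a hypersurface containing it satisfies
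$$\frac{\sqrt d}{128k}<s\leq\bigl\lceil\sqrt{24d}\,\bigr\rceil.$$
Our argument needs $s^2/d$ to be small in terms of $k$, and it does not bound $d$ in this range.
\end{remark}

\begin{question}\label{ques}
Is it true that, for every $k$, the smooth surfaces in $\P^4$ which are not $k$-normal have bounded degree?
\end{question}

\begin{thebibliography}{99}

\bibitem{AO} A. Alzati and G. Ottaviani, {\it A linear bound on the $t$-normality of codimension two subvarieties of $\P^n$}, J. Reine Angew. Math. {\bf 409} (1990), 35--40.

\bibitem{CS} L. Chiantini and E. Sernesi, {\it Nodal curves on surfaces of general type}, Math. Ann. {\bf 307} (1997), 41--56.

\bibitem{EFG} Ph. Ellia, D. Franco and L. Gruson, {\it Smooth divisors of projective hypersurfaces}, arXiv:math/0507409.

\bibitem{EP} G. Ellingsrud and C. Peskine, {\it Sur les surfaces lisses de $\P_4$}, Invent. Math. {\bf 95} (1989), 1--11.

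\bibitem{Fol} C. Folegatti, {\it On smooth surfaces in $\P^4$ containing a plane curve and an application}, Rend. Sem. Mat. Univ. Politec. Torino {\bf 63} (2005), no.~1.

\bibitem{Ful} W. Fulton, {\it Intersection theory}, second edition, Springer, 1998.

\bibitem{GP} L. Gruson and C. Peskine, {\it Genre des courbes de l'espace projectif}, Lecture Notes in Math. {\bf 687}, Springer, 1978, 31--59.

\bibitem{Har} R. Hartshorne, {\it Algebraic geometry}, Springer, 1977.

\bibitem{Koe} L. Koelblen, {\it Surfaces de $\P_4$ trac\'ees sur une hypersurface cubique}, J. Reine Angew. Math. {\bf 433} (1992), 113--141.

\bibitem{KM} J. Koll\'ar and S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Mum1} D. Mumford, {\it The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES {\bf 9} (1961), 5--22.

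\bibitem{Mum2} D. Mumford, {\it Varieties defined by quadratic equations}, Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29--100.

\bibitem{Nori} M. V. Nori, {\it Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 16} (1983), 305--344.

\bibitem{Roth} L. Roth, {\it On the projective classification of surfaces}, Proc. London Math. Soc. {\bf 42} (1937), 142--170.

\bibitem{Sev} F. Severi, {\it Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti}, Rend. Circ. Mat. Palermo {\bf 15} (1901), 33--51.

\bibitem{Zak} F. L. Zak, {\it Tangents and secants of algebraic varieties}, Transl. Math. Monogr. {\bf 127}, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
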